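\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HL}{\mathsf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Multivalued Dirichlet--Neumann systems without compatibility assumptions: stochastic representation and optimal regularity}
\author{Claude}
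\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi,\Psi$ be maximal monotone operators on $\R^k$ such that $\Dom\Psi$ meets the interior of $\Dom\Phi$. Let $\hat\Psi$ be the sum of $\Psi$ and the normal cone of $\overline{\Dom\Phi}$. We show that the parabolic variational inequality (PVI)
\[
\partial_tu-\Delta u+\Phi(u)\ni f(t,x,u,\nabla u)\ \text{ in }\D,\qquad
\partial_nu+\hat\Psi(u)\ni g(t,x,u)\ \text{ on }\partial\D,\qquad u(0)=h,
\]
has a unique solution, which for $t>0$ is Lipschitz in space and time up to the boundary. It need not be $C^1$. The solution is represented by the backward stochastic variational inequality (BSVI)
\[
dY_t+F(t,Y_t,Z_t)dt+G(t,Y_t)dA_t\in\Phi(Y_t)dt+\hat\Psi(Y_t)dA_t+Z_tdW_t,\qquad Y_T=\xi .
\]
For a continuous increasing process $A$ with exponential moments, we prove that this BSVI is solvable for all data if and only if the balayage of Lebesgue measure onto the support of $dA$ is absolutely continuous with respect to $dA$. Otherwise one explicit additional term restores well-posedness. No compatibility between the operators and the generators is assumed.
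\end{abstract}

\textbf{AMS Classification subjects:} 35K87, 35B65, 60H10, 60H30, 47H05.

\section{Introduction}

Backward stochastic differential equations (BSDE) were connected with semilinear parabolic equations by E.~Pardoux and S.~Peng \cite{PP}. E.~Pardoux and S.~Zhang \cite{PZ} reached nonlinear Neumann conditions by adding an integral against the boundary local time. Constraints were introduced by N.~El Karoui et al.\ \cite{EK} in dimension one, and for systems by A.~Gegout-Petit and E.~Pardoux \cite{GP} and by E.~Pardoux and A.~R\u{a}\c{s}canu \cite{PR}.

Our starting point is the work of L.~Maticiuc and A.~R\u{a}\c{s}canu \cite{MR}, which joins these two lines. Their motivating problem is to hold the state of a diffusive system in one set inside a domain and in another set on its boundary, by feedback sources $\partial\varphi(u)$ and $\partial\psi(u)$. They solve the associated BSVI, and the scalar PVI, under \emph{compatibility assumptions}. These are sign conditions which tie the Yosida approximations of $\partial\varphi$ and $\partial\psi$ to each other and to the generators. The terminal value must also lie in the domains of both $\varphi$ and $\psi$. Hypotheses of this kind remain in the later theory \cite{MR15,MR21}.

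These hypotheses exclude the main phenomenon that the model describes. They imply that $Y$ lies in $\Dom\psi$ \emph{at all times}, so the boundary constraint holds throughout the domain. For the Dirichlet condition $\psi=I_{\{0\}}$, only the zero solution remains.

We treat the problem without them, for systems and for general maximal monotone operators. The only relation between the operators is Rockafellar's condition on their domains. There are three results.
\begin{itemize}
\item For each clock $A$ the BSVI is well posed once a normal cone term, driven by a process $\Lambda$ built from $A$ alone, is included (Theorem \ref{tB}).
\item This term can be dropped for all data exactly when $d\Lambda\ll dA$. This holds for reflected diffusions, possibly degenerate, with non-characteristic boundary (Theorem \ref{tC}).
\item For the heat operator, the BSVI represents the unique solution of the PVI. This solution is Lipschitz up to the boundary, with a bound that depends neither on the boundary operator nor on the number of equations (Theorem \ref{tA}). The regularity is optimal (Proposition \ref{popt}).
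\end{itemize}

For scalar equations, regularity under monotone boundary conditions goes back to H.~Brezis \cite{B72}, and the optimal regularity for the Signorini condition is found in \cite{AC,DGPT}. For systems, monotonicity still controls tangential differences, but there is no order structure with which to bound the normal derivative. We recover it from an identity for the half-Laplacian (Lemma \ref{lid}). The identity belongs to the $\Gamma$-calculus of that operator \cite{Ga,Fo}; we have not seen it used for this purpose. We combine it with a square function estimate in the spirit of J.~R.~Dorronsoro \cite{Do}.

On the stochastic side, the constraint switches between two convex sets on a random closed set, typically of Cantor type. Scalar equations with irregular obstacles can be treated by monotone limits \cite{PX}. For systems, the closest work is that of T.~Klimsiak, A.~Rozkosz and L.~S\l omi\'nski \cite{KRS}. They require a c\`adl\`ag family of convex sets with interior points, and both requirements fail here. We use a backward form of J.~J.~Moreau's catching-up scheme \cite{Mo}, with projections at stopping times as in \cite{KRS}, a Cauchy estimate of the type used in \cite{GP}, and a Lewy--Stampacchia argument.

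Our hypotheses are not weaker than those of \cite{MR} in every respect. We assume the domain condition, Lipschitz generators and a deterministic horizon, and our reaction terms are integrable rather than square integrable. The PVI is treated for the Laplacian only.

Section 2 states the results on the PVI and proves uniqueness and optimality. Section 3 is devoted to the BSVI. Section 4 proves existence, regularity and the representation formula.

\section{Main results}

Let $\D=\{\ell<0\}\subset\R^d$ be a bounded domain, with $\ell$ smooth and $|\nabla\ell|=1$ on $\partial\D=\{\ell=0\}$. Put $\partial_n=\nabla\ell\cdot\nabla$. For a closed convex set $C$ we write $N_C$, $\Pi_C$ and $d_C$ for the outward normal cone, the projection and the distance. We fix $T>0$ and make the following assumptions.
\begin{itemize}
\item[(I)] $\Phi,\Psi$ are maximal monotone operators on $\R^k$, and $\mathrm{int}(\Dom\Phi)\cap\Dom\Psi\ne\emptyset$. We set
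\[
\I=\overline{\Dom\Phi},\qquad \J=\I\cap\overline{\Dom\Psi},\qquad \hat\Psi=\Psi+N_\I .
\]
\item[(II)] $f:[0,T]\times\overline\D\times\R^k\times\R^{k\times d}\to\R^k$ and $g:[0,T]\times\partial\D\times\R^k\to\R^k$ are Lipschitz.
\item[(III)] $h:\overline\D\to\I$ is continuous, and $h(\partial\D)\subset\J$.
\end{itemize}
The problem is
\begin{equation}\label{pvi}
\left\{\begin{array}{ll}
\partial_tu-\Delta u+\Phi(u)\ni f(t,x,u,\nabla u),& t>0,\ x\in\D,\\[1mm]
\partial_nu+\hat\Psi(u)\ni g(t,x,u),& t>0,\ x\in\partial\D,\\[1mm]
u(0,x)=h(x),& x\in\overline\D .
\end{array}\right.
\end{equation}
If $\Dom\Psi\subset\I$, then $\hat\Psi=\Psi$. In general the interior constraint also reacts on the boundary, and $N_\I$ cannot be omitted (Remark \ref{rex}).

\begin{remark}\label{rmon}\rm
We recall some facts about a maximal monotone operator $\Phi$ on $\R^k$; see \cite{B73} and \cite[Chapter 12]{RW}. The set $\overline{\Dom\Phi}$ is convex, and adding its normal cone does not change $\Phi$. Its relative interior lies in $\Dom\Phi$, and the element $\Phi^0(y)$ of least norm in $\Phi(y)$ is locally bounded there. The Yosida approximation $\Phi_\eps$ is monotone and Lipschitz, with
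\[
\Phi_\eps(y)\in\Phi(y-\eps\Phi_\eps(y)),\qquad |\Phi_\eps|\le|\Phi^0|\ \text{ on }\Dom\Phi.
\]
If $0\in\Phi(0)$, then $|y-\eps\Phi_\eps(y)|\le|y|$ and $\eps|\Phi_\eps(y)|\le|y|$.

By (I) and Rockafellar's sum theorem, $\hat\Psi$ is maximal monotone and $\overline{\Dom\hat\Psi}=\J$. After translating the unknown and moving constants into the generators, we may assume in all proofs that
\begin{equation}\label{norm}
0\in\mathrm{int}\,\I\cap\mathrm{ri}\,\J,\qquad 0\in\Phi(0)\cap\hat\Psi(0).
\end{equation}
Testing monotonicity against a fixed small multiple of $y^*/|y^*|$ then gives, uniformly in $\eps$,
\begin{equation}\label{int}
|y^*|\le c\,(\ip{y}{y^*}+|y|+1).
\end{equation}
This holds for $y^*=\Phi_\eps(y)$, $y\in\R^k$. It also holds for $y^*=\hat\Psi_\eps(y)$, $y\in\J$, because such a $y^*$ lies in the linear span of $\J$.
\end{remark}

\begin{definition}
A function $u\in C([0,T]\times\overline\D;\R^k)$ with $u(0,\cdot)=h$ is a solution of (\ref{pvi}) if the following holds for each $\delta>0$. We have $u\in H^1((\delta,T)\times\D)$, and there are $U\in L^1((\delta,T)\times\D)$ and $V\in L^1((\delta,T)\times\partial\D)$, with $U\in\Phi(u)$ and $V\in\hat\Psi(u)$ a.e., such that
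\begin{equation}\label{weak}
\int_\delta^T\!\!\int_\D\big(\ip{\partial_tu+U-f}{\phi}+\ip{\nabla u}{\nabla\phi}\big)+\int_\delta^T\!\!\int_{\partial\D}\ip{V-g}{\phi}=0
\end{equation}
for all $\phi\in C_c^\infty((\delta,T)\times\overline\D;\R^k)$. Here $f$ and $g$ are evaluated along $u$.
\end{definition}

For $x\in\overline\D$, let $(X,A)$ be reflected Brownian motion with its local time \cite{LS}:
\[
X_s=x+\sqrt2\,W_s-\int_0^s\nabla\ell(X_r)\,dA_r .
\]
The variable $A_T$ has exponential moments of all orders \cite{PZ}.

\begin{theorem}[Existence and regularity]\label{tA}
Assume (I)--(III). Then (\ref{pvi}) has a solution $u$ which is Lipschitz on $[\delta,T]\times\overline\D$ for each $\delta>0$. Moreover $u(t,x)=Y_0$, where $Y$ solves the BSVI (\ref{bsvi}) below on $[0,t]$ with $R=0$ and
\[
\xi=h(X_t),\qquad F(s,y,z)=f(t-s,X_s,y,z/\sqrt2),\qquad G(s,y)=g(t-s,X_s,y).
\]
Suppose that $0\in\Phi(0)\cap\Psi(0)$ and $|\Phi^0|\le c_0$ on the ball $B(0,1/c_0)$. Then the Lipschitz bound depends only on $\delta,T,\D,c_0$, on the Lipschitz constants of $f,g$, and on bounds for $h$, $f(\cdot,\cdot,0,0)$ and $g(\cdot,\cdot,0)$. In particular it depends neither on $\Psi$ nor on $k$.
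\end{theorem}

\begin{theorem}[Uniqueness]
Under (I)--(III), problem (\ref{pvi}) has at most one solution.
\end{theorem}

\begin{proof}
Let $v$ be the difference of two solutions. For $t\ge\delta$ it can be approximated by smooth functions both uniformly and in $H^1$. After a cutoff in time it can therefore be used in (\ref{weak}). Monotonicity and the trace inequality give
\[
\frac12\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le c\int_\D|v|(|v|+|\nabla v|)+c\int_{\partial\D}|v|^2\le\|\nabla v\|_2^2+c'\|v\|_2^2 .
\]
Apply Gronwall's lemma on $[\delta,T]$ and let $\delta\to0$.
\end{proof}

\begin{proposition}[Optimality]\label{popt}
Let $\D$ be the unit disc, $k=2$, $\Phi=0$, $f=0$ and $g=2x$. There is a compact convex set $C\subset\R^2$ such that, for $\Psi=N_C$, problem (\ref{pvi}) has a stationary solution which is not in $C^1(\overline\D)$.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. For $j\ge1$ let $\beta_j=2^{-j}$ and $z_j=e^{i\beta_j}$. On $\{|z|>1\}$ define $q(z)=z+\sum_{m\ge1}c_mz^{-m}$ by the Schwarz--Christoffel formula
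\[
q'(z)=\prod_j(1-z_j^2/z^2)^{\beta_j}.
\]
Then $|q'|\le2$ and $\mathrm{Re}(1+zq''/q')=\sum_j\beta_j\,\mathrm{Re}\frac{z^2+z_j^2}{z^2-z_j^2}>0$. By the classical convexity criterion \cite[Chapter 2]{Po}, $q$ maps conformally onto the complement of a compact convex set $C$.

The function $u(z)=z+\sum c_m\bar z^m$ is harmonic and Lipschitz in the disc. On the circle, away from the points $\pm1,\pm z_j$, it satisfies
\[
u=q,\qquad \partial_nu+zq'(z)=2z,\qquad zq'(z)\in N_C(q(z)).
\]
So $u$ is a solution. Its tangential derivative has modulus $|q'|$, which tends to $0$ at each $z_j$, and $z_j\to1$. On the other hand, $|q'(e^{-i\vartheta})|\ge\prod_j|1-z_j^2|^{\beta_j}>0$ for small $\vartheta>0$.
\end{proof}

\section{Backward stochastic variational inequalities}

Let $(\F_t)$ be the augmented filtration of a $d$-dimensional Brownian motion $W$. Local martingales are then continuous, and optional processes are predictable. We refer to \cite{DM} for projections and dual projections. The variation of a process $B$ on $[0,t]$ is written $|B|_t$. Statements about left limits concern $t\in(0,T]$.

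\subsection{Assumptions and results}

Let $A$ be a continuous increasing adapted process with $A_0=0$ and $\E e^{\mu A_T}<\infty$ for all $\mu$. Put $Q_t=t+A_t$. The support $\M\subset[0,T]$ of $dA$ is a closed predictable set. We call the components of $(0,T)\setminus\M$ its gaps, and we define
\begin{equation}\label{tau}
\tau_t=\inf\{s>t:s\in\M\}\wedge T .
\end{equation}
On $(0,T]$, the measure $d\tau$ is the sum of $\one_\M dt$ and of a mass $b-a$ at the left end of each gap $(a,b)$ with $a>0$. Let $\Lambda$ be its dual predictable projection. We call $d\Lambda$ the \emph{balayage of Lebesgue measure onto} $\M$. It is carried by $\M$. If $\theta$ is the optional projection of $\tau_t-t$, then
\begin{equation}\label{theta}
\theta_t+t-\Lambda_t\ \text{ is a martingale},\qquad \theta_T=0,\qquad\theta_-=0\ \text{ on }\M .
\end{equation}

Let $\Phi,\Psi$ satisfy (I). Let $F(t,y,z)$ and $G(t,y)$ be progressively measurable, $\R^k$-valued and uniformly Lipschitz in $(y,z)$. Let $\xi$ be $\F_T$-measurable. We assume that
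\begin{gather}
\xi\in\I,\qquad \xi\in\J\ \text{ on }\{T\in\M\},\label{term}\\
\E\Big[e^{\mu Q_T}|\xi|^2+\int_0^Te^{\mu Q_t}\big(|F(t,0,0)|^2dt+|G(t,0)|^2dA_t\big)\Big]<\infty\quad\text{for all }\mu.\label{data}
\end{gather}
Let $\mathcal S$ be the class of pairs $(Y,Z)$, with $Y$ adapted and c\`adl\`ag and $Z$ predictable, such that
\[
\|(Y,Z)\|_\mu^2=\E\Big[\sup_te^{\mu Q_t}|Y_t|^2+\int_0^Te^{\mu Q_t}\big(|Y_t|^2dQ_t+|Z_t|^2dt\big)\Big]<\infty\quad\text{for all }\mu .
\]

\begin{definition}
A solution of the BSVI consists of $(Y,Z)\in\mathcal S$ and predictable processes $U,V,R$ such that
\begin{gather*}
\E\int_0^T\big(|U|dt+|V|dA+|R|d\Lambda\big)<\infty,\\
U\in\Phi(Y)\ \ dt\text{-a.e.},\qquad V\in\hat\Psi(Y)\ \ dA\text{-a.e.},\qquad R\in N_\J(Y_-)\ \ d\Lambda\text{-a.e.},
\end{gather*}
and, for all $t\in[0,T]$,
\begin{multline}\label{bsvi}
Y_t+\int_t^TU_sds+\int_t^TV_sdA_s+\int_{(t,T]}R_sd\Lambda_s\\
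=\xi+\int_t^TF(s,Y_s,Z_s)ds+\int_t^TG(s,Y_s)dA_s-\int_t^TZ_sdW_s .
\end{multline}
\end{definition}

All the equations below have the form
\begin{equation}\label{gen}
Y_t+H_T-H_t=\xi+B_T-B_t-\int_t^TZ_sdW_s ,
\end{equation}
where $H$ and $B$ are adapted, have finite variation and vanish at $0$, and $B$ is continuous.

\begin{proposition}\label{pstab}
Let (\ref{gen}) hold with $\E\sup|Y|^2<\infty$, $\ip{Y_-}{dH}\ge0$ and $dB=F_tdt+G_tdA_t$, where $\xi$ and the processes $F,G$ satisfy (\ref{data}). Then $(Y,Z)\in\mathcal S$ and
\begin{equation}\label{ptw}
|Y_t|\le\E\big[|\xi|+|B|_T-|B|_t\,\big|\,\F_t\big].
\end{equation}
Suppose that a second such system has the same $\xi$, and that $\ip{Y_--Y'_-}{dH-dH'}\ge0$. Then for $\mu\ge2$, with an absolute constant $c$,
\begin{equation}\label{stab}
\|(Y-Y',Z-Z')\|_\mu^2\le\frac c\mu\,\E\int_0^Te^{\mu Q}\big(|F-F'|^2dt+|G-G'|^2dA\big).
\end{equation}
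\end{proposition}

\begin{proof}
Apply It\^o's formula to the convex function $(\eta+|y|^2)^{1/2}$ and let $\eta\downarrow0$. This shows that $|Y|+|B|$ is a submartingale, which gives (\ref{ptw}). By the Cauchy--Schwarz inequality,
\[
e^{\mu Q_t}(|B|_T-|B|_t)^2\le\mu^{-1}\int_0^Te^{\mu Q}(|F|^2ds+|G|^2dA).
\]
Doob's inequality therefore bounds $\E\sup e^{\mu Q}|Y|^2$. The remaining assertions follow from It\^o's formula for $e^{\mu Q}|Y|^2$ and $e^{\mu Q}|Y-Y'|^2$, in which the jump terms have the favourable sign. One uses $2ab\le\frac\mu2a^2+\frac2\mu b^2$ and the Burkholder--Davis--Gundy (BDG) inequality.
\end{proof}

\begin{theorem}\label{tB}
Under the above assumptions the BSVI has a solution. The pair $(Y,Z)$ and the total reaction $U\,dt+V\,dA+R\,d\Lambda$ are unique.
\end{theorem}

\begin{theorem}\label{tC}
For a given $A$, the following are equivalent:
\begin{itemize}
\item[(a)] for every $k$ and all $\Phi,\Psi,F,G,\xi$ as above, there is a solution with $R=0$;
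\item[(b)] $d\Lambda\ll dA$ a.s.
\end{itemize}
They hold when $A$ is the local time of a reflected diffusion
\[
dX=b(t,X)dt+\sigma(t,X)dW-\nabla\ell(X)dA
\]
in $\overline\D$, provided $b,\sigma$ are continuous and $\sigma^*\nabla\ell\ne0$ on $[0,T]\times\partial\D$.
\end{theorem}

\begin{remark}\label{rex}\rm
Both corrections to the equation of \cite{MR} are needed. Take $k=1$.

Let $\Phi=N_{[0,\infty)}$, $\Psi=0$, $\xi=F=0$ and $G=-1$. Then $Y=0$ and the total reaction is $-dA$. If $A$ is singular and nonzero, only the term $N_\I(Y)dA$ can supply it in the form (a).

Now let $T=2$, $A_t=t\wedge1$, $\Phi=0$, $\Psi=N_{\{0\}}$, $F=G=0$ and $\xi=1$. Then $Y=\one_{[1,2]}$, and the jump is supplied by the atom of $\Lambda$ at time $1$.
\end{remark}

\subsection{BSVI: proof of the existence}

We begin with pure constraints. Let $0\in D\subset C$ be closed convex sets, and let $\M$ be any closed predictable set. Define $\tau$ by (\ref{tau}). Put $D_t=D$ for $t\in\M$, and $D_t=C$ otherwise. We say that $(Y,Z,K)$ solves \emph{problem} (P) if $\E\sup|Y|^2<\infty$, equation (\ref{gen}) holds with $H=K$, and
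\[
Y_{t-}\in D_t\ \text{ for all }t,\qquad \frac{dK}{d|K|}(t)\in N_{D_t}(Y_{t-})\quad d|K|\text{-a.e.}
\]
The squared distance between two solutions is a submartingale which vanishes at $T$. Hence (P) has at most one solution.

Suppose that $\xi$ and $|B|_T$ are integrable. We shall use the process
\begin{equation}\label{S}
S_t=|B|_{\tau_t}-|B|_t+d_D(\xi)\one_{\{\M\cap(t,T]=\emptyset\}}
\end{equation}
and its optional projection $\rho$. Both are c\`adl\`ag, and $\rho_-$ is the predictable projection of $S_-$. Since $S_-=0$ on $\M$, also $\rho_-=0$ on $\M$.

\begin{proposition}\label{pP}
If $\xi\in C$ and $\xi,|B|_T\in L^2$, then (P) has a solution. Moreover,
\begin{equation}\label{sub}
d_D(Y)+2|B|-|K|\ \text{ is a submartingale},\qquad \one_{\M^c}d|K|\le d|B| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the scheme.} Let $\Sigma$ consist of those points of $\M\cap(0,T]$ which are jump times of $\rho$ or have the form $\tau_q$ with $q$ rational. It is a union of countably many graphs of stopping times. Let $\Sigma_n$ be the union of the first $n$ graphs. Replacing $\M$ by $\Sigma$ does not change (\ref{tau}) or (\ref{S}). Replacing $\M$ by $\Sigma_n$ gives processes $S^n\downarrow S$, with optional projections $\rho^n\downarrow\rho$.

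Define $Y^n$ backwards from $Y^n_T=\xi$. At $s\in\Sigma_n$ put $Y^n_{s-}=\Pi_DY^n_s$. At the times $s=jT2^{-n}\notin\Sigma_n$, $1\le j\le2^n$, put $Y^n_{s-}=\Pi_CY^n_s$. Between these finitely many stopping times let $Y^n+B$ be a martingale. Let $K^{n,D}$ and $K^{n,C}$ be the sums of the jumps of the two kinds. Then (\ref{gen}) holds with $H=K^n:=K^{n,D}+K^{n,C}$ and some $Z^n$.

Since $0\in D\subset C$, neither projection increases any of the functions $|\cdot|$, $d_C$, $d_D$. These are convex and $1$-Lipschitz. Jensen's inequality shows that $|Y^n|+|B|$ is a submartingale, and so are
\begin{equation}\label{subn}
d_D(Y^n)+|B|-|K^{n,D}|\qquad\text{and}\qquad d_C(Y^n)+|B|-|K^{n,C}| .
\end{equation}
Hence $\E[|K^n|_T-|K^n|_s|\F_s]\le\E[|\xi|+2|B|_T|\F_s]$ for every stopping time $s$. By Garsia's lemma \cite[Chapter VI]{DM}, $|K^n|_T$ is bounded in $L^2$.

\emph{Step 2: $e_n:=\sup_td_{D_t}(Y^n_{t-})\to0$ in $L^2$.} By (\ref{subn}), $d_C(Y^n_t)$ is at most the conditional expectation of the largest increment of $|B|$ over a grid interval. It tends to zero uniformly, in $L^2$, by Doob's inequality. Likewise $d_D(Y^n)\le\rho^n$. Since $\sup\rho^1\in L^2$, it suffices to prove that $\sup_{t\in\M}\rho^n_{t-}\to0$ a.s.

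We have $S^n_-=\one_{\Sigma_n^c}S^n$, hence $\rho^n_-=\one_{\Sigma_n^c}\rho^n$. As $\Sigma$ contains the jump times of $\rho$ in $\M$, almost surely
\begin{equation}\label{dini}
\rho^n_{t-}\downarrow\one_{\Sigma^c}(t)\rho_t=\one_{\Sigma^c}(t)\rho_{t-}=0\qquad\text{for all }t\in\M .
\end{equation}
Suppose that the convergence is not uniform. Then there are $\eta>0$ and a monotone sequence $t_j\to t$ in $\M$ such that, for each $n$, $\rho^n_{t_j-}>\eta$ for all large $j$. If $t_j\le t$ eventually, then $\rho^n_{t-}\ge\eta$ for all $n$, contrary to (\ref{dini}). If $t_j>t$, then $\rho^n_t\ge\eta$ for all $n$, so $\rho_t\ge\eta$. But $\rho_t=\lim_j\rho_{t_j-}=0$.

\emph{Step 3: the limit.} By the characterization of projections,
\[
\ip{Y^n_--Y^m_-}{dK^n}\ge-e_m\,d|K^n| .
\]
It\^o's formula and the BDG inequality give
\[
\E\sup|Y^n-Y^m|^2+\E\int_0^T|Z^n-Z^m|^2dt\le c\,\E\big[e_m|K^n|_T+e_n|K^m|_T\big]\to0 .
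\]
So $(Y^n,Z^n,K^n)$ converges to a triple $(Y,Z,K)$ which satisfies (\ref{gen}) and $Y_{t-}\in D_t$. Along a subsequence, $Y^n$ and $K^n$ converge uniformly a.s. By Fatou's lemma, for a.e.\ $\omega$ the variations $|K^n|_T$ are bounded along a further subsequence.

We can therefore pass to the limit in $\int_{(s,t]}\ip{Y^n_--y}{dK^n}\ge0$. This inequality holds for $y\in D$, and also for $y\in C$ if $(s,t]\cap\M=\emptyset$. Letting $y$ range over countable dense sets gives the normal cone condition.

Adding the processes (\ref{subn}) and using lower semicontinuity of the variation gives the first part of (\ref{sub}). The process $K^{n,D}$ is constant on each gap. The second process in (\ref{subn}) thus shows, in the same way, that $|B|-\int\one_{\M^c}d|K|$ is a submartingale. Being predictable and of finite variation, it is increasing.
\end{proof}

\begin{lemma}\label{lLS}
Let $N$ be a local martingale and $P$ a predictable process of finite variation. If $N+P\ge0$ and $(N+P)_-=0$ on $\M$, then $\one_\M dP\ge0$.
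\end{lemma}

\begin{proof}
By the Tanaka--Meyer formula, $\int\one_{\{(N+P)_-=0\}}d(N+P)$ is increasing. Hence so is $\int\one_\M d(N+P)$. Its local martingale part is then continuous and of finite variation, so it vanishes.
\end{proof}

From now on $\M$ is again the support of $dA$.

\begin{proposition}\label{pac}
Let $(Y,Z,K)$ solve (P). Suppose that $\E|B|_T<\infty$, $d|B|\ll dQ$, $\xi\in C$, and $\xi\in D$ on $\{T\in\M\}$. Then
\[
\one_{\M^c}d|K|\ll dt,\qquad \one_\M d|K|\ll dA+d\Lambda .
\]
\end{proposition}

\begin{proof}
Let $s_j=\inf\{t:|B|_t\ge j\}\wedge T$. The triple stopped at $s_j$ solves (P) for the set $\M\cap[0,s_j]$, with square integrable data. By uniqueness it satisfies (\ref{sub}). Letting $j\to\infty$, we obtain (\ref{sub}) for $(Y,Z,K)$. The first claim follows.

The process $d_D(Y)+2|B|$ is a submartingale, and $d_D(Y_-)=0$ on $\M$. On $\{\tau_t=t<T\}$, right-continuity gives $d_D(Y_t)=0$. On $\{\tau_t>t\}$ we sample the submartingale at $\tau_t-$. Together these give $d_D(Y)\le2\rho$.

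The process $S+|B|$ is increasing. If $\Lambda'$ is its dual predictable projection on $(0,T]$, then $\rho+|B|-\Lambda'$ is a martingale. Lemma \ref{lLS} applied to $2\rho-d_D(Y)$, together with (\ref{sub}), yields
\[
\one_\M d|K|\le2\,d\Lambda' .
\]
Now $d(S+|B|)$ is the sum of $\one_\M d|B|$ and of atoms at left ends of gaps. There is no atom at $T$, by the assumption on $\xi$. Hence $d(S+|B|)\ll dA+d\tau$. A predictable set which is null for $dA+d\Lambda$ is null for $dA+d\tau$, and therefore for $d\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
Uniqueness follows from (\ref{stab}) with $\mu$ large. The same estimate shows that Picard iteration is a contraction in $\|\cdot\|_\mu$ for every large $\mu$. It therefore suffices to prove existence when $F,G$ do not depend on $(y,z)$. For the same reason, Proposition \ref{pP} extends to Lipschitz generators. Put $dB=F\,dt+G\,dA$ and assume (\ref{norm}).

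\emph{Step 1: approximation from inside.} Let $\eta_n=1/(n+1)$, $C_n=(1-\eta_n)\I$ and $D_n=(1-\eta_n)\J$. Let $\xi_n$ be $(1-\eta_n)$ times the projection of $\xi$ on the ball of radius $n$. Let $B^n$ be $B$ stopped when $|B|$ reaches $n$. By Remark \ref{rmon} we can choose $\eps_n>0$ so that, on the ball of radius $2n$,
\[
\eps_n|\Phi^0|\le\eta_n\ \text{ on }C_n,\qquad \eps_n|\hat\Psi^0|\le\eta_n\ \text{ on }D_n .
\]
Let $(Y^n,Z^n,K^n)$ solve (P) for the sets $D_n\subset C_n$, the terminal value $\xi_n$ and the source
\[
dB^n-U^ndt-V^ndA,\qquad U^n=\Phi_{\eps_n}(Y^n),\quad V^n=\hat\Psi_{\eps_n}(Y^n).
\]
Put $dH^n=U^ndt+V^ndA+dK^n$. Each of the three terms has nonnegative scalar product with $Y^n_-$. By (\ref{ptw}), $|Y^n|\le2n$ and $\sup|Y^n|$ is bounded in $L^2$. In particular,
\begin{equation}\label{small}
\eps_n|U^n|\le\eta_n\quad dt\text{-a.e.},\qquad \eps_n|V^n|\le\eta_n\quad dA\text{-a.e.}
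\end{equation}
It\^o's formula for $|Y^n|^2$ bounds $\E\int\ip{Y^n_-}{dH^n}$. Then (\ref{int}) bounds $U^n$ and $V^n$ in $L^1$, and (\ref{sub}) bounds $\E|K^n|_T$. Thus, with $N_n=\int_0^T(|U^n|dt+|V^n|dA)+|K^n|_T$,
\begin{equation}\label{BV}
\E\int_0^T\ip{Y^n_-}{dK^n}+\E N_n\le c .
\end{equation}

\emph{Step 2: convergence.} Let $n<m$. The sets increase with $n$, so $\ip{Y^m_--Y^n_-}{dK^m}\ge0$. Testing $dK^n$ with $(1-\eta_n)Y^m_-$ gives
\[
\ip{Y^n_--Y^m_-}{dK^n}\ge-2\eta_n\ip{Y^n_-}{dK^n}.
\]
By the monotonicity of $\Phi$ and (\ref{small}),
\[
\ip{Y^n-Y^m}{U^n-U^m}\ge\ip{\eps_nU^n-\eps_mU^m}{U^n-U^m}\ge-\eta_n|U^m|-\eta_m|U^n| .
\]
The same holds for $V^n,V^m$. By It\^o's formula, the BDG inequality and (\ref{BV}), there is a pair $(Y,Z)$ with
\[
\E\sup|Y^n-Y|^2+\E\int_0^T|Z^n-Z|^2dt\to0 .
\]
Consequently $H^n$ converges uniformly, in $L^2$, to a process $H$, and (\ref{gen}) holds. Moreover $Y\in\I$, $Y_-\in\J$ on $\M$, and $\E|H|_T<\infty$.

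\emph{Step 3: the densities.} Put $\gamma_n=\sup|Y^n-Y|+\eta_n$. After passing to a subsequence and relabelling, $n^2\gamma_n\to0$ and $H^n\to H$ uniformly, a.s.

Koml\'os' theorem \cite{Ko} states that a bounded sequence in $L^1$ has a subsequence such that the Ces\`aro means of every further subsequence converge a.e.\ to one integrable limit. Denoting Ces\`aro means by a bar, we may thus assume that
\[
\bar U^n\to U\quad d\mathbb P\otimes dt\text{-a.e.},\qquad \bar V^n\to V\quad d\mathbb P\otimes dA\text{-a.e.},
\]
with $U,V$ predictable and integrable. By (\ref{BV}), $\sum n^{-2}N_n<\infty$, hence $\sum\gamma_nN_n<\infty$ a.s. For $y^*\in\Phi(y)$, monotonicity and (\ref{small}) give
\begin{equation}\label{mon}
\ip{Y-y}{U^n-y^*}\ge-\gamma_n(|U^n|+|y^*|).
\end{equation}
For a.e.\ $\omega$, the right side tends to zero both a.e.\ and in $L^1(dt)$. Take Ces\`aro means, and let $(y,y^*)$ range over a countable dense subset of the graph. Maximality gives $U\in\Phi(Y)$. In the same way $V\in\hat\Psi(Y)$.

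\emph{Step 4: the remainder.} Define $dK=dH-U\,dt-V\,dA$. Fix $\omega$ and a subsequence along which $\bar N_n$ is bounded; one exists a.s.\ by Fatou's lemma. Let $y\in\bigcup_nD_n$. This set is dense in $\J$ and lies in $\Dom\Phi\cap\Dom\hat\Psi$. On any interval $(s,t]$ we have the following three facts.
\begin{itemize}
\item $\int\ip{Y_--y}{d\bar H^n}\to\int\ip{Y_--y}{dH}$, since the convergence is uniform and the variations are bounded.
\item $\int\ip{Y_--y}{dK^n}\ge-\gamma_nN_n$ for large $n$.
\item $\liminf\int\ip{Y-y}{\bar U^n}dr\ge\int\ip{Y-y}{U}dr$, by (\ref{mon}) and Fatou's lemma, and likewise for $V$.
\end{itemize}
Hence $\int_{(s,t]}\ip{Y_--y}{dK}\ge0$. The argument also applies to $y\in\bigcup_nC_n$ when $(s,t]\cap\M=\emptyset$.

So $(Y,Z,K)$ solves (P) for the sets $\J\subset\I$ and the source $dB-U\,dt-V\,dA$. By Proposition \ref{pac},
\[
dK=U'dt+R\,(dA+d\Lambda),\qquad U'\in N_\I(Y),\quad R\in N_\J(Y_-),
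\]
with predictable integrable densities. By Remark \ref{rmon}, $U+U'\in\Phi(Y)$ and $V+R\in\hat\Psi(Y)$. Finally $(Y,Z)\in\mathcal S$ by Proposition \ref{pstab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
If $d\Lambda=\lambda\,dA$, then $V+\lambda R\in\hat\Psi(Y)$, so (b) implies (a).

For the converse take $k=1$, $\Phi=0$, $\Psi=N_{\{0\}}$, $F=1$ and $G=\xi=0$. By (\ref{theta}), the solution is $Y=\theta$, with total reaction $d\Lambda$. If (a) holds, uniqueness gives $d\Lambda=V\,dA$.

Now let $X$ be a reflected diffusion as in the statement, with generator $\mathcal L_t$. Choose $\delta>0$ such that $|\sigma^*\nabla\ell|$ has a positive lower bound on the strip $\{-\delta\le\ell\le0\}$. Let $v=m'(1-e^{m\ell})$. For $m$ large and then $m'$ large, we have $\mathcal L_tv\le-1$ on the strip and $v\ge T$ where $\ell\le-\delta$.

The process $A$ is constant on $[t,\tau_t]$. Apply It\^o's formula from $t$ until $\tau_t$ or the exit from the strip, whichever comes first. This gives $\theta_t\le v(X_t)$. On $\M$ we have $X\in\partial\D$, so $v(X)=0$. Lemma \ref{lLS}, applied to $v(X)-\theta$, yields
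\[
d\Lambda\le\one_\M(1+\mathcal L_tv(X))\,dt+mm'dA\le mm'dA .
\]
Thus (b) holds.
\end{proof}

\section{PVI: proof of the existence and regularity theorem}

On $\R^n$ write $\delta_aw=w(\cdot+a)-w$. Let $\HL=(-\Delta)^{1/2}$, so that
\[
\HL w=-\mathrm{p.v.}\int\delta_aw\;\nu(da),\qquad \nu(da)=c_n|a|^{-n-1}da .
\]
This formula gives the product rule
\begin{equation}\label{prod}
\HL|w|^2=2\ip{w}{\HL w}-\int|\delta_aw|^2\nu(da).
\end{equation}
Let $P(X)=c_ny|X|^{-n-1}$, $X=(x,y)$, be the Poisson kernel of the half-space $\{y>0\}$. If $z\in W^{2,p}(\R^{n+1}_+)$ has bounded support and $p>n+1$, Green's formula reads
\begin{equation}\label{green}
-\HL\big(z(\cdot,0)\big)(0)=\partial_yz(0)+\int_{y>0}P\,\Delta z .
\end{equation}

\begin{lemma}\label{lid}
If $w\in C^{1,\sigma}_c(\R^n;\R^k)$ with $0<\sigma<1$, then at every point
\[
|\HL w|^2+|\nabla w|^2=\frac12\iint|\delta_a\delta_bw|^2\,\nu(da)\nu(db)+\int\HL\big(|\delta_aw|^2\big)\,\nu(da).
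\]
\end{lemma}

\begin{proof}
For smooth $w$, expand each term as a double Fourier integral. Since $\int(1-\cos p\cdot a)\nu(da)=|p|$,
\[
\int(e^{ip\cdot a}-1)(e^{-iq\cdot a}-1)\,\nu(da)=|p|+|q|-|p-q|=:\kappa .
\]
The assertion reduces to the identity $|p||q|+p\cdot q=\frac12\kappa^2+|p-q|\kappa$.

The general case follows by mollification. Domination near $a=b=0$ comes from (\ref{prod}), from $\HL w\in C^\sigma$, and from the bound $|\delta_a\delta_bw|\le c|b||a|^\sigma$.
\end{proof}

The use of the lemma is as follows. If $w$ is the boundary value of a solution, then monotonicity of the \emph{two} operators makes $|\delta_au|^2$ subharmonic with nonnegative inward derivative. The last integral is then nonpositive, up to errors. The double integral involves only tangential differences. So $\HL w$ is bounded, and (\ref{int}) turns this into a bound on the flux.

\begin{proposition}\label{pell}
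Let $L\ge1$. Let $\alpha,\beta:\R^k\to\R^k$ be monotone Lipschitz maps vanishing at $0$, with
\[
|\alpha(v)|\le L(\ip{v}{\alpha(v)}+1)\qquad\text{for }|v|\le L .
\]
Let $u\in\bigcap_{p<\infty}W^{2,p}(\D;\R^k)$ satisfy
\[
|u|\le L,\quad|\Delta u-\alpha(u)|\le L(1+|\nabla u|)\ \text{ in }\D,\qquad \partial_nu+\beta(u)=g(x,u)\ \text{ on }\partial\D,
\]
where $g$ is $L$-Lipschitz and $|g(x,u)|\le L$. Then $|\nabla u|\le c(L,\D)$.
\end{proposition}

\begin{proof}
Put $M=1+\sup|\nabla u|$, which is finite. Testing the equation with $u$ gives
\begin{equation}\label{en}
\int_\D|\nabla u|^2\le c .
\end{equation}
Fix a boundary point. Take coordinates $X=(x,y)\in\R^n\times\R_+$ centred there, in which $y$ is the distance to $\partial\D$, $x$ is constant along normals, and the metric is Euclidean at $0$. The Laplacian becomes $\partial_y^2+\sum a^{ij}(X)\partial_{x_i}\partial_{x_j}$ plus first order terms, with $a^{ij}(0)=\delta_{ij}$. Adding dummy $x$-variables, we may assume $n\ge2$.

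Until Step 5, $\Delta$ denotes the flat Laplacian in $X$. With $\Theta=|\nabla\nabla_xu|$, on a half-ball of fixed radius we have
\begin{equation}\label{flat}
\begin{array}{ll}
\Delta u=\alpha(u)+E,&|E|\le c(|X|\Theta+M),\\[1mm]
\partial_yu=\beta(u)+\gamma(x)\ \text{ on }\{y=0\},\qquad&|\gamma|\le L,\quad|\nabla\gamma|\le cM .
\end{array}
\end{equation}
Let $r>0$ be small. Constants $c$ depend only on $L$ and $\D$, while $c_r$ may also depend on $r$. Let $\zeta,\chi$ be radial cutoff functions at scale $r$, with
\[
\one_{B_{4r}}\le\zeta\le\one_{B_{5r}},\qquad \one_{B_{r/2}}\le\chi\le\one_{B_r}.
\]
Put $w=(\zeta u)(\cdot,0)$.

\emph{Step 1: a weighted bound for $\Theta$.} We claim that
\begin{equation}\label{N}
N^2:=\int_{B_{4r}^+}\Theta^2|X|^{1-n}\le crM^2+c_r .
\end{equation}
Let $G_\eps=(|X|^2+\eps^2)^{(1-n)/2}$, which is superharmonic, and let $\omega=\zeta^2G_\eps$. Then $\partial_y\omega=0$ on $\{y=0\}$, $\Delta\omega\le c_r$ and $|\nabla\omega|\le c\zeta G_\eps/|X|$.

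Differentiate (\ref{flat}) weakly in $x_i$ and test with $\omega\,\partial_iu$. The terms containing $\alpha$ and $\beta$ have the favourable sign. Summing over $i$, we get
\[
\int\omega\Theta^2\le\frac12\int|\nabla_xu|^2\Delta\omega+c\int|E|\big(\omega\Theta+M|\nabla\omega|\big)+cM^2\int_{y=0}\omega .
\]
We have $\int_{B_{5r}}G_\eps\le cr^2$, $\int_{B_{5r}}G_\eps/|X|\le cr$ and $\int_{y=0}\omega\le cr$. By (\ref{en}) and the Cauchy--Schwarz inequality, the right side is at most $c_r+cr(\int\omega\Theta^2+M^2)$. Absorb the integral and let $\eps\to0$. This proves (\ref{N}).

With $M_1=M+N$, it follows that for $s\le4r$
\begin{equation}\label{E}
\|E\|_{L^2(B_s^+)}+s\|\Theta\|_{L^2(B_s^+)}\le cM_1s^{(n+1)/2}.
\end{equation}

\emph{Step 2: the double integral.} We claim that
\begin{equation}\label{sq}
\iint|\delta_a\delta_bw(0)|^2\nu(da)\nu(db)\le cN^2+c_rM .
\end{equation}
By symmetry we may take $|b|\le|a|$. The region $|a|>r$ contributes at most $c_rM$, because $|\delta_a\delta_bw|\le\min(c_rM|b|,4L)$.

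For $j\ge0$ let $s_j=2^{1-j}r$. Let $m_j$ be the mean of $\nabla w$ over $\{|x|<s_j\}$, and let $e_j^2$ be the mean of $|\nabla w-m_j|^2$ there. The trace and Poincar\'e inequalities give $e_j^2\le cs_j^{1-n}\int_{B^+_{s_j}}\Theta^2$. Since $n\ge2$, we obtain $\sum e_j^2\le cN^2$.

For $i\ge j$, consider the block $s_j/4<|a|\le s_j/2$, $s_i/4<|b|\le s_i/2$, and write
\[
\delta_a\delta_bw(0)=\big(\delta_bw(a)-m_jb\big)+(m_j-m_i)b-\big(\delta_bw(0)-m_ib\big).
\]
The quadratic means of the three terms over the block are at most
\[
cs_ie_j,\qquad cs_i\sum_{j\le l\le i}e_l,\qquad cs_i\sum_{l\ge i}2^{i-l}e_l .
\]
The last bound follows from Poincar\'e's inequality: the means of $w$ over the successive balls differ by at most $cs_le_l$, and they converge to $w(0)$. The block has measure $c/(s_is_j)$, so it contributes at most
\[
c\,2^{j-i}(i-j+2)\sum_{l\ge j}2^{-(l-i)^+}e_l^2 .
\]
The sum over all $i\ge j\ge0$ is at most $c\sum e_l^2$. This proves (\ref{sq}).

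\emph{Step 3: the last integral in Lemma \ref{lid}.} We claim that
\begin{equation}\label{last}
\int\HL\big(|\delta_aw|^2\big)(0)\,\nu(da)\le crM_1^2+c_r\big(M+|\HL w(0)|\big).
\end{equation}
For $|a|>r$, the integrand is at most $4L(|\HL w(a)|+|\HL w(0)|)$ by (\ref{prod}). Since $\|\HL w\|_2=\|\nabla w\|_2\le c_rM$, this region satisfies the bound.

Let $|a|\le r$ and $z=\chi|\delta_au|^2$, the differences being taken in $x$. The function $|\delta_aw|^2-z(\cdot,0)$ is nonnegative and vanishes near $0$. Hence $\HL(|\delta_aw|^2)(0)\le\HL(z(\cdot,0))(0)$. By the monotonicity of $\beta$ and of $\alpha$,
\[
\partial_yz(0)\ge-cM^2|a|^2,\qquad \Delta|\delta_au|^2\ge2\ip{\delta_au}{\delta_aE}.
\]
Apply (\ref{green}). After an integration by parts, the terms with derivatives of $\chi$ are bounded by $c_r\int_{B_r^+}|\delta_au|^2$, which is at most $c_r|a|^2$ by (\ref{en}). Writing $P_1=\chi P$, we find
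\[
\HL\big(|\delta_aw|^2\big)(0)\le(cM^2+c_r)|a|^2-2\int P_1\ip{\delta_au}{\delta_aE}.
\]
Integrate over $\eps<|a|\le r$. The first term gives $crM^2+c_r$. By a change of variables, the second gives $2\int\ip{E}{\mathcal T}$, where
\[
\mathcal T(X)=\int_{\eps<|a|\le r}\big(P_1(X)+P_1(X+a)\big)\,\delta_au(X)\,\nu(da).
\]
The function $\mathcal T$ is supported in $B_{2r}^+$. We estimate it on the half-annulus $\{s/2<|X|\le s\}$, $s\le2r$.
\begin{itemize}
\item For $|a|>|X|/2$, use $|\delta_au|\le cM|a|$, $P(X)\le cs^{-n}$ and $\int P(x,y)dx=1$. This part is at most $cMs^{-n}\log(4r/s)$.
\item For $|a|\le|X|/2$, we have $|P_1(X+a)-P_1(X)|\le c|a|s^{-n-1}$. Replacing $P_1(X+a)$ by $P_1(X)$ therefore costs $cMs^{-n}$.
\item What remains is $P_1(X)\int(\delta_au+\delta_{-a}u)(X)\,\nu(da)$ over this range of $a$. By Minkowski's inequality, its $L^2$ norm on the half-annulus is at most $cs^{1-n}\|\Theta\|_{L^2(B_{2s}^+)}$.
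\end{itemize}
By (\ref{E}), the half-annulus contributes at most $cM_1^2s\log(4r/s)$ to $\int|E||\mathcal T|$. The sum over dyadic $s$ is at most $crM_1^2$, uniformly in $\eps$. This proves (\ref{last}).

\emph{Step 4: the gradient on the boundary.} Insert (\ref{N}), (\ref{sq}) and (\ref{last}) in Lemma \ref{lid}. By Young's inequality,
\begin{equation}\label{tan}
|\HL w(0)|+|\nabla_xu(0)|\le c\Upsilon,\qquad \Upsilon:=\sqrt r\,M+c_r .
\end{equation}
The boundary point was arbitrary, so the tangential gradient of $u$ is at most $c\Upsilon$ on all of $\partial\D$. Enlarging $c_r$, we get $|\delta_aw|\le\min(c\Upsilon|a|,2L)$. Then (\ref{prod}) and (\ref{tan}) give $|\HL(|w|^2)(0)|\le c\Upsilon$.

Changing the cutoff changes these values of $\HL$ at $0$ by at most $c_r$. Also $\int P_1|E|\le crM_1\le c\Upsilon$, by (\ref{E}). Apply (\ref{green}) to $z=\chi|u|^2$. Since $\partial_yz(0)\ge-c$ and $\Delta|u|^2\ge2\ip{u}{\alpha(u)+E}$, we obtain
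\[
\int P_1\ip{u}{\alpha(u)}\le c\Upsilon,\qquad\text{hence}\qquad\int P_1|\alpha(u)|\le c\Upsilon .
\]
Now (\ref{green}) with $z=\chi u$ gives $|\partial_yu(0)|\le c\Upsilon$. Thus $|\nabla u|\le c\Upsilon$ on $\partial\D$.

\emph{Step 5: conclusion.} Return to the original coordinates and put $F=\Delta u-\alpha(u)$. Since $\ip{\nabla u}{\nabla(\alpha(u))}\ge0$, in the sense of distributions
\[
\tfrac12\Delta|\nabla u|^2\ge|D^2u|^2+\mathrm{div}\ip{F}{\nabla u}-\ip{F}{\Delta u}\ge\mathrm{div}\ip{F}{\nabla u}-c|F|^2 .
\]
Fix $p>\max(d,2)$. The weak maximum principle \cite[Theorem 8.16]{GT} and (\ref{en}) give
\[
M^2\le c\Upsilon^2+c\big\|(1+|\nabla u|)^2\big\|_{L^p}\le crM^2+c_r+cM^{2-2/p}.
\]
Choosing $r$ so that $cr\le1/2$ bounds $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Let $u^\eps$ be the weak solution of (\ref{pvi}) with $\Phi,\hat\Psi$ replaced by $\Phi_\eps,\hat\Psi_\eps$. All nonlinearities are now Lipschitz, so $u^\eps$ exists by the usual energy method. Bootstrapping in the linear $L^p$ theory of the Neumann problem \cite[Chapter IV]{LSU} gives $u^\eps\in W^{2,1}_p((\delta,T)\times\D)$ for all $p<\infty$ and $\delta>0$.

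Put $U^\eps=\Phi_\eps(u^\eps)$ and $V^\eps=\hat\Psi_\eps(u^\eps)$. The constants in Steps 1 and 2 depend only on the quantities listed in the theorem.

\emph{Step 1: first bounds.} By monotonicity, $z=1+|u^\eps|^2$ is a weak solution of
\begin{equation}\label{robin}
\partial_tz-\Delta z\le cz,\qquad \partial_nz\le cz .
\end{equation}
Hence $|u^\eps|\le c$. Testing the equation with $u^\eps$ and using (\ref{int}) gives
\[
\iint\big(|\nabla u^\eps|^2+|U^\eps|\big)\le c .
\]
Let $\varrho=-t\,\ell(x)$. Differentiate the equation weakly in $x_i$ and test with $\varrho^2\partial_iu^\eps$, moving the derivative off $f$. The term containing $\Phi_\eps$ has the favourable sign, so $\iint\varrho^2|D^2u^\eps|^2\le c$. The equation now gives $\iint\varrho|\partial_tu^\eps|\le c$. As $\varrho^{-1/2}$ is integrable, H\"older's inequality yields
\begin{equation}\label{third}
\iint|\partial_tu^\eps|^{1/3}\le c .
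\end{equation}

\emph{Step 2: Lipschitz bounds.} For $s>0$, the function
\[
z=1+s^{-2}|u^\eps(t+s,x)-u^\eps(t,x)|^2
\]
also satisfies (\ref{robin}), by monotonicity and (II). The local boundedness estimate for nonnegative subsolutions holds with every exponent $p>0$:
\[
\sup_{t\ge\delta}z\le c_{\delta,p}\Big(\iint_{t\ge\delta/2}z^p\Big)^{1/p}.
\]
Take $p=1/6$, let $s\to0$ and use (\ref{third}). This gives $|\partial_tu^\eps|\le c_\delta$ for $t\ge\delta$.

For a.e.\ such $t$, Proposition \ref{pell} applies to $u^\eps(t,\cdot)$, with $\alpha=\Phi_\eps$ and $\beta=\hat\Psi_\eps$. Therefore
\begin{equation}\label{lip}
|\partial_tu^\eps|+|\nabla u^\eps|\le c_\delta\quad\text{on }[\delta,T]\times\overline\D .
\end{equation}

\emph{Step 3: the initial time.} For $y\in\Dom\Phi$ we have $(\partial_t-\Delta)|u^\eps-y|^2\le c_y$. If also $y\in\Dom\hat\Psi$, then $\partial_n|u^\eps-y|^2\le c_y$.

For $x_0\in\D$, take $y\in\Dom\Phi$ and compare with a linear Dirichlet problem. For $x_0\in\partial\D$, take $y\in\Dom\Phi\cap\Dom\hat\Psi$ and compare with a linear Neumann problem. In both cases
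\[
\limsup_{(t,x)\to(0,x_0)}\ \sup_\eps|u^\eps(t,x)-y|\le|h(x_0)-y| .
\]
By (III), $y$ can be taken arbitrarily close to $h(x_0)$. Together with (\ref{lip}), this shows that the family $(u^\eps)$ is equicontinuous on $[0,T]\times\overline\D$.

\emph{Step 4: the limit.} Along a sequence $\eps\to0$, $u^\eps\to u$ uniformly, and $u$ satisfies (\ref{lip}). By the interior bound on $D^2u^\eps$, also $\nabla u^\eps\to\nabla u$ in $L^2((\delta,T)\times\D)$.

The functions $U^\eps$ are bounded in $L^1$ and locally in $L^2$. The functions $V^\eps=g-\partial_nu^\eps$ are bounded for $t\ge\delta$. Passing to a subsequence, let $U$ and $V_0$ be their weak limits. The graph of a maximal monotone operator is strongly-weakly closed, so $U\in\Phi(u)$ and $V_0\in\hat\Psi(u)$. Also $U\in L^1$.

As measures on $(0,T)\times\overline\D$, we may assume that $U^\eps dxdt\to U\,dxdt+\pi$, where $\pi$ is carried by the lateral boundary. Thus (\ref{weak}) holds with $V_0$ in place of $V$ and with the additional term $\int\ip{\phi}{d\pi}$. Replace $\phi$ by $\phi\,(1+\ell/\eta)^+$ and let $\eta\to0$. Since $\nabla u$ and $V_0$ are bounded for $t\ge\delta$, we get
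\[
\Big|\int\ip{\phi}{d\pi}\Big|\le c_\delta\int_\delta^T\!\!\int_{\partial\D}|\phi| .
\]
So $\pi$ has a density $V_1$, bounded for $t\ge\delta$.

For $y\in\Dom\Phi$, pass to the limit in $\ip{u^\eps-y}{U^\eps-\Phi_\eps(y)}\ge0$ and restrict to the boundary. This gives $\ip{u-y}{V_1}\ge0$, so $V_1\in N_\I(u)$. Hence $V=V_0+V_1\in\hat\Psi(u)$, and $u$ solves (\ref{pvi}).

\emph{Step 5: the representation.} Fix $(t,x)$. The terminal value $h(X_t)$ satisfies (\ref{term}) by (III). Theorems \ref{tB} and \ref{tC} give a solution of the BSVI with $R=0$; we now write $(Y,Z,U,V)$ for it.

By the It\^o--Krylov formula, the bounded process $Y^\eps_s=u^\eps(t-s,X_s)$ solves the same equation with reaction terms $\Phi_\eps(Y^\eps)$ and $\hat\Psi_\eps(Y^\eps)$. By Remark \ref{rmon},
\[
\ip{Y^\eps-Y}{\Phi_\eps(Y^\eps)-U}\ge\eps\ip{\Phi_\eps(Y^\eps)}{\Phi_\eps(Y^\eps)-U}\ge-\min(\eps|U|^2,c|U|),
\]
and similarly for $V$.

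Apply It\^o's formula to $e^{\lambda s-\mu\ell(X_s)}|Y^\eps_s-Y_s|^2$. The weight is bounded above and below, and its exponent increases by $\mu\,dA$ on the boundary. Taking $\mu$ and then $\lambda$ large absorbs the Lipschitz terms and the cross variation. We obtain
\[
|u^\eps(t,x)-Y_0|^2\le c\,\E\int_0^t\big(\min(\eps|U|^2,|U|)\,ds+\min(\eps|V|^2,|V|)\,dA\big).
\]
The right side tends to zero by dominated convergence. Hence $u(t,x)=Y_0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} I. Athanasopoulos, L. A. Caffarelli, Optimal regularity of lower dimensional obstacle problems, \emph{Zap. Nauchn. Sem. POMI} 310 (2004).
\bibitem{B72} H. Brezis, Probl\`emes unilat\'eraux, \emph{J. Math. Pures Appl.} 51 (1972).
\bibitem{B73} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{DGPT} D. Danielli, N. Garofalo, A. Petrosyan, T. To, Optimal regularity and the free boundary in the parabolic Signorini problem, \emph{Mem. Amer. Math. Soc.} 249 (2017).
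\bibitem{DM} C. Dellacherie, P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.
\bibitem{Do} J. R. Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985).
\bibitem{EK} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng, M. C. Quenez, Reflected solutions of backward SDE's, and related obstacle problems for PDE's, \emph{Ann. Probab.} 25 (1997).
\bibitem{Fo} R. Fontes, Bakry--Emery curvature of the fractional Laplacian via fractional Brownian covariance, arXiv:2602.19192.
\bibitem{Ga} N. Garofalo, Fractional thoughts, arXiv:1712.03347.
\bibitem{GP} A. Gegout-Petit, E. Pardoux, \'Equations diff\'erentielles stochastiques r\'etrogrades r\'efl\'echies dans un convexe, \emph{Stochastics Stochastics Rep.} 57 (1996).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
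\bibitem{KRS} T. Klimsiak, A. Rozkosz, L. S\l omi\'nski, Reflected BSDEs in time-dependent convex regions, \emph{Stochastic Process. Appl.} 125 (2015); arXiv:1307.2124.
\bibitem{Ko} J. Koml\'os, A generalization of a problem of Steinhaus, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LS} P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984).
\bibitem{MR} L. Maticiuc, A. R\u{a}\c{s}canu, A stochastic approach to a multivalued Dirichlet--Neumann problem, \emph{Stochastic Process. Appl.} 120 (2010).
\bibitem{MR15} L. Maticiuc, A. R\u{a}\c{s}canu, Backward stochastic variational inequalities on random interval, \emph{Bernoulli} 21 (2015).
\bibitem{MR21} L. Maticiuc, A. R\u{a}\c{s}canu, $L^p$-variational solutions of multivalued backward stochastic differential equations, arXiv:1910.09977.
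\bibitem{Mo} J. J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977).
\bibitem{PP} E. Pardoux, S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, \emph{Lecture Notes in Control and Inform. Sci.} 176, Springer, 1992.
\bibitem{PR} E. Pardoux, A. R\u{a}\c{s}canu, Backward stochastic differential equations with subdifferential operator and related variational inequalities, \emph{Stochastic Process. Appl.} 76 (1998).
\bibitem{PZ} E. Pardoux, S. Zhang, Generalized BSDEs and nonlinear Neumann boundary value problems, \emph{Probab. Theory Related Fields} 110 (1998).
\bibitem{PX} S. Peng, M. Xu, The smallest $g$-supermartingale and reflected BSDE with single and double $L^2$ obstacles, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005).
\bibitem{Po} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.
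\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.
\end{thebibliography}

\end{document}
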